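\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=1.7cm,topsep=0.5em,itemsep=0em}
\theoremstyle{definition}
\newtheorem{nonec}{}[section]
\newtheorem{none}{}[subsection]
\newtheorem{df}[none]{Definition}
\newtheorem{exm}[none]{Example}
\newtheorem{rmk}[none]{Remark}
\theoremstyle{plain}
\newtheorem{thmc}[nonec]{Theorem}
\newtheorem{thm}[none]{Theorem}
\newtheorem{prop}[none]{Proposition}
\newtheorem{lemma}[none]{Lemma}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gp}{\mathrm{gp}}
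\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}
\title{A criterion for base change of motives over fs log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that base change holds in every log motivic triangulated category under Nakayama's condition on characteristic monoids. For a compactly generated category that vanishes on no nonempty scheme, we prove that the condition is also necessary. We also remove one of the axioms of log motivic triangulated categories.
\end{abstract}
\tableofcontents

\section{Introduction}

\begin{nonec}
We determine when base change holds for motives over fs log schemes. Throughout the introduction, consider a Cartesian square
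\begin{equation}\label{square}\tag{$*$}
\begin{tikzcd}
X'\arrow[r,"g'"]\arrow[d,"f'"']&X\arrow[d,"f"]\\
S'\arrow[r,"g"]&S
\end{tikzcd}
\end{equation}
of noetherian fs log schemes in which $f$ is separated and of finite type.
\end{nonec}

\begin{nonec}
Park defined log motivic triangulated categories by a list of axioms, and his main theorem \cite[1.5]{Par17} equips each of them with the six operations. In contrast with the case of schemes \cite{Ayo07,CD19}, the exchange transformation
\[Ex:g^*f_!\longrightarrow f'_!g'^*\]
is proved there to be invertible only when one of $f$ and $g$ is strict or exact log smooth.

He later introduced log motivic $\infty$-categories $\sT$, such as $\SH$, and their subcategories $\sT^{\ex}$ generated by exact log smooth motives \cite{Par24a}. For $\sT^{\ex}$ he showed that it is enough for one of $f$ and $g$ to be $\Q$-integral, assuming compactness or strict \'etale descent \cite[1.3.1]{Par24b}.
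\end{nonec}

\begin{nonec}\label{transverse}
A geometric point $(x,s')$ of $\ul X\times_{\ul S}\ul{S'}$, lying over $s$, gives homomorphisms
\[Q=\ol\cM_{X,x}\stackrel{\theta}\longleftarrow P=\ol\cM_{S,s}\stackrel{\theta'}\longrightarrow P'=\ol\cM_{S',s'}.\]
We say that $f$ and $g$ are {\it transverse at $(x,s')$} if
\[\{m\in P^\gp:\theta(m)\in Q\text{ and }-\theta'(m)\in P'\}=\{0\},\]
and that they are {\it transverse} if this holds at every such point. The condition is satisfied if $f$ or $g$ is exact, which is weaker than being $\Q$-integral. It can also be satisfied when neither is exact.

This is the condition of Nakayama's proper base change theorem for Kummer \'etale sheaves \cite[5.1]{Nak97}. Park left open in \cite[1.7]{Par17} whether that theorem extends to motives. For log \'etale motives with coefficients killed by an invertible integer, his rigidity theorem \cite[1.2]{Par26} reduces the question to Nakayama's result.
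\end{nonec}

\begin{nonec}
Our main theorem answers the question and provides a converse. We prove it for {\it admissible} categories (\ref{admissible}). These include every log motivic triangulated category, and $\sT^{\ex}$ for every log motivic $\infty$-category $\sT$. We call $\sT$ {\it nondegenerate} if $\sT(T)\neq 0$ for every nonempty scheme $T$.
\end{nonec}

\begin{thmc}[\ref{sufficient}, \ref{necessary}]\label{main}
Let $\sT$ be admissible.
\begin{enumerate}[(1)]
\item If $f$ and $g$ are transverse, then $g^*f_!\rightarrow f'_!g'^*$ is an isomorphism.
\item If $\sT$ is compactly generated and nondegenerate, then $g^*f_!\rightarrow f'_!g'^*$ is an isomorphism if and only if $f$ and $g$ are transverse.
\end{enumerate}
\end{thmc}

\begin{nonec}
Both parts apply to $\SH^{\ex}$. They have a local form: the cone of $Ex$ is given by a kernel $\cE$ on $X\times_{\ul S}S'$ (\ref{kernel}), and under the hypotheses of (2) this kernel vanishes exactly where $f$ and $g$ are transverse.

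Part (2) does not follow formally from the six operations. Let $f=g$ be the diagonal $\pt_\N\rightarrow\pt_{\N^2}$ over $\mathbb{C}$. This pair is not transverse. Its Kato--Nakayama realization is a closed embedding of a circle in a torus, so base change does hold for sheaves on those spaces. We show in (\ref{example}) that (2) is false without compact generation. That example is not separated for the Kummer \'etale topology, and we do not know whether a separated example exists.

The following consequence needs no compactness.
\end{nonec}

\begin{thmc}[\ref{universal}]
Let $\sT$ be admissible and nondegenerate. Base change holds for a given $f$ and all $g$ if and only if $f$ is exact. It holds for a given $g$ and all $f$ if and only if $g$ is exact.
\end{thmc}

\begin{nonec}
We also weaken the hypotheses of \cite[1.5]{Par17}. For log motivic $\infty$-categories, which have motives of all log smooth morphisms and satisfy dividing descent, Park obtained (Htp--3) in \cite[3.2.4]{Par23}. Our argument uses neither of these features.
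\end{nonec}

\begin{thmc}[\ref{htp3}]
In any $eSm$-premotivic triangulated category, {\rm (Htp--2)} implies {\rm (Htp--3)}. Hence {\rm (Htp--3)} can be omitted from the definition of log motivic triangulated categories.
\end{thmc}

\begin{nonec}
{\it Organization.} In Section 2, we state the axioms. In Section 3, we collect what we need about charts and log points.

In Section 4, we prove (Htp--3) and study motives over log points. For log motivic triangulated categories, generation by Kummer motives and invariance under virtual isomorphisms are due to Park \cite[\S 3.4, \S 6.1]{Par17}. We need them under our axioms, so we include proofs. The proof of generation follows his.

In Section 5, we construct $\cE$ and prove (\ref{main})(1). The projection formula for the graph of $g$ reduces the problem to the unit object. We then write the graph as a pullback of a morphism from a log point of rank one, and we shrink cones.

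In Section 6, we prove a nilpotence theorem in the style of \cite{Tho97}. We use the comparison of unipotent motives over a log point and over a torus, which is in \cite[\S 3]{Par24c} in rank one, and a version of the logarithm motive of \cite[\S 3.6]{Ayo07}. In Section 7, we deduce the converse statements.
\end{nonec}

\begin{nonec}
{\it General terminology and conventions.}
\begin{enumerate}[(1)]
\item Fix a noetherian scheme $B$. We work in the category $\sS$ of noetherian fs log schemes over $B$, or of those of finite type over $B$. A {\it cover} is a finite strict \'etale covering family, and neighborhoods are strict \'etale.
\item To include the setting of \cite{Par24b}, we also allow $\sS$ to consist of the fs log schemes of finite type over $B$ with Zariski log structures. Covers and neighborhoods are then Zariski. In either setting, one may require all objects to be separated.
\item Fiber products are taken among fs log schemes, and log smooth morphisms are of finite type. A scheme carries the trivial log structure. We write $\pi:X\rightarrow\ul X$ for the canonical morphism to the underlying scheme, and $X_T=X\times_{\ul X}T$ for a morphism of schemes $T\rightarrow\ul X$.
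\end{enumerate}
\end{nonec}

\begin{nonec}
{\it Terminology and conventions for monoids.} Our reference is \cite{Ogu18}.
\begin{enumerate}[(1)]
\item For an fs monoid $P$, put $N_P=\Hom(P^\gp,\R)$ and $\sigma_P=\Hom(P,\R_{\geq0})$. Then $P$ is the set of elements of $P^\gp$ that are nonnegative on $\sigma_P$. The relative interior of a cone $\sigma$ is $\sigma^\circ$. An element of $P$ is {\it interior} if it is positive on $\sigma_P-\{0\}$.
\item Let $\theta:P\rightarrow Q$ induce $\phi:\sigma_Q\rightarrow\sigma_P$. Then $\theta$ is local if and only if $\phi(\sigma_Q^\circ)\subset\sigma_P^\circ$, and exact if and only if $\phi$ is surjective. It is locally exact, or $\Q$-integral, if and only if $\phi$ maps each face onto a face. It is vertical if and only if $\phi^{-1}(0)=\{0\}$.
\item A morphism of fs log schemes is exact, locally exact, or vertical if all the induced homomorphisms of characteristic monoids are so. The {\it verticalization} of $X\rightarrow S$ is the open subscheme of $X$ where it is vertical.
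\item We write $\A_P$ for ${\rm Spec}\,\Z[P]$ with its canonical log structure. If $P$ is sharp, $\pt_P$ is its strict closed subscheme defined by $P-\{0\}$.
\end{enumerate}
\end{nonec}

\section{Admissible categories}

\subsection{Axioms}

\begin{none}
Let $\sT$ be an $eSm$-premotivic triangulated category over $\sS$ \cite[\S 2.1]{Par17}. Thus each $\sT(S)$ is a closed symmetric monoidal triangulated category, and each $f^*$ is monoidal with a right adjoint $f_*$. For exact log smooth $f:X\rightarrow S$, there is also a left adjoint $f_\sharp$ satisfying base change and the projection formula, and we put $M_S(X)=f_\sharp1$. We fix a set of twists $1\{i\}$, pulled back from $B$, which contains $1$ and is closed under tensor products.
\end{none}

\begin{df}\label{admissible}
We call $\sT$ {\it admissible} if it has the following properties.
\begin{enumerate}
\item[(Gen)] The functors $\Hom(M_S(X)\{i\}[n],-)$ are jointly conservative on $\sT(S)$.
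\item[(Sep)] The pullback functors of any cover are jointly conservative.
\item[(Loc)] We have $\sT(\emptyset)=0$. For a strict closed immersion $i$ with complement $j$, the functor $i_*$ is fully faithful and $(i^*,j^*)$ is conservative.
\item[(Htp--1)] Pullback along $S\times\A^1\rightarrow S$ is fully faithful.
\item[(Htp--2)] If $f$ is exact log smooth and $j$ is the inclusion of its verticalization, then $f_\sharp j_\sharp j^*\rightarrow f_\sharp$ is invertible. Equivalently, $f^*\rightarrow j_*j^*f^*$ is invertible.
\item[(Stab)] The Tate object $1(1)$ is invertible for the tensor product.
\item[(Supp)] Proper direct images commute with $j_\sharp$ for open immersions $j$.
\item[(PF)] For proper $f$, the morphism $f_*K\otimes L\rightarrow f_*(K\otimes f^*L)$ is invertible.
\item[(BC--3)] Proper direct images commute with pullback along strict morphisms.
\end{enumerate}
\end{df}

\begin{none}
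A log motivic triangulated category is admissible. The first six properties follow from its definition, and the last three are proved in \cite{Par17}; see \S 2.10 there.

For a log motivic $\infty$-category $\sT$, the homotopy category of $\sT^{\ex}$ is admissible by \cite[1.2.1]{Par24b}. Here (Sep) concerns Zariski covers and follows from (Loc). Moreover, every strict morphism is then locally a closed immersion followed by a strict smooth morphism, so (BC--3) follows from (Loc) and (Supp) as in \cite[\S 2.7]{Par17}.
\end{none}

\begin{none}\label{compact}
We call an admissible $\sT$ {\it compactly generated} if each $\sT(S)$ has small sums and the objects $M_S(X)\{i\}$ are compact. This holds for $\SH^{\ex}$ \cite[\S 1.3]{Par24b}. We will use three facts about a compactly generated triangulated category.
\begin{enumerate}[(a)]
\item Given a set of compact generators, every compact object is a direct summand of an object of the triangulated subcategory they generate \cite[2.1]{Nee96}.
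\item A triangulated functor out of the category that preserves sums has a right adjoint \cite[4.1]{Nee96}.
\item Let $H$ be a homological functor to abelian groups that preserves sums. Each element of $H(J)$ comes from $H(C)$ for some morphism $C\rightarrow J$ with $C$ compact \cite[\S 2]{Kra00}.
\end{enumerate}
\end{none}

\subsection{Elementary properties}

\begin{none}\label{pasting}
Let $\sT$ be admissible. By (Loc), it is additive and insensitive to nilpotents, and restriction to the strata of a finite stratification is conservative. By (Supp), the functors $f_!$ and the transformations $Ex$ are defined, and $Ex$ is compatible with pasting of squares \cite[\S 2.3, \S 2.4]{Par17}. By (PF), each $f_!$ satisfies the projection formula.

We write $(\BC_{f,g})$ for the statement that $Ex$ is invertible for the square (\ref{square}). It holds if $f$ is an open immersion, and it holds if $g$ is strict or exact log smooth. If $(\BC_{f,g})$ holds, then the exchange morphism of $(f,gh)$ at $K$ is identified with that of $(f',h)$ at $g'^*K$.
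\end{none}

\begin{lemma}\label{quasifinite}
If $h:Y\rightarrow Z$ is strict, separated, and quasi-finite, then $h_!$ is conservative.
\end{lemma}
\begin{proof}
By (Loc), (BC--3), and noetherian induction, we may assume that $Z$ is irreducible, and we may replace it by any nonempty open subscheme. The generic fiber of $Y\times_ZY$ is discrete. Hence, after shrinking $Z$, the image of the diagonal is open and closed. Then $K$ is a direct summand of $pr_{2!}pr_1^*K\cong h^*h_!K$.
\end{proof}

\section{Models and log points}

\subsection{Models}

\begin{df}
Let $S$ have an fs chart $P$. A {\it model} over $S$ is a log scheme $S\times_{\A_P}\A_Q$, where $\theta:P\rightarrow Q$ is an injective and locally exact homomorphism of fs monoids, and the torsion subgroup of ${\rm coker}\,\theta^\gp$ has order invertible on $S$. A model is exact log smooth over $S$. It is {\it Kummer} if $\sigma_Q\rightarrow\sigma_P$ is bijective.
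\end{df}

\begin{none}\label{vertex}
Let $Y$ be a model. Each face $\tau$ of $\sigma_Q$ defines an open subscheme $Y_\tau$, which is again a model. If $\sigma_Q\rightarrow\sigma_P$ is surjective, some $Y_\tau$ is Kummer. Indeed, take a vertex of the fiber over a point of $\sigma_P^\circ$, and let $\tau$ be the smallest face containing it. Then $\tau$ maps injectively to $\sigma_P$, and its image is a face meeting $\sigma_P^\circ$.

We also recall that every exact log smooth morphism is locally exact \cite[1.3]{Nak09}.
\end{none}

\begin{lemma}\label{chart}
Let $f:X\rightarrow S$ be locally exact, let $x$ be a geometric point of $X$, and let $P$ be a chart of $S$ neat at $f(x)$. After replacing $X$ by a neighborhood of $x$, there is a strict $S$-morphism $h:X\rightarrow Y$ to a model. If $f$ is log smooth, there is also a strict smooth $S$-morphism $X\times G\rightarrow Y$ with $G$ a split torus.
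\end{lemma}
\begin{proof}
Choose a chart $Q$ neat at $x$. Near $x$, the homomorphism $P\rightarrow\cM_X$ is the product of homomorphisms $\theta:P\rightarrow Q$ and $P^\gp\rightarrow\cO_X^*$. Thus $(\theta,\id):P\rightarrow Q\oplus P^\gp$ is a chart of $f$. It is injective and locally exact, and its cokernel on groups is free. This gives $Y$ and $h$.

The torus $G$ dual to that cokernel acts on $Y$ over $S$. The morphism $\tilde h:X\times G\rightarrow Y$ given by $(z,a)\mapsto a\cdot h(z)$ is strict, and the composite
\[\tilde h^*\Omega^1_{Y/S}\rightarrow\Omega^1_{X\times G/S}\rightarrow\Omega^1_{X\times G/X}\]
is an isomorphism. If $f$ is log smooth, then so is $\tilde h$ by \cite[3.12]{Kat89}.
\end{proof}

\subsection{Log points}

\begin{none}\label{points}
A {\it log point} over a scheme $T$ is a log scheme $T\times\pt_P$ with $P$ sharp and fs. A local homomorphism $\theta:P\rightarrow Q$ and a homomorphism $u:P^\gp\rightarrow\cO(T)^*$ define a $T$-morphism
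\[(\theta,u):T\times\pt_Q\rightarrow T\times\pt_P,\]
which pulls $m$ back to $u(m)\cdot\theta(m)$. We call these {\it morphisms of log points}. If $T$ is connected, every $T$-morphism has this form. Composing with an automorphism of the target, we can always arrange that $u=1$. We call $(\theta,u)$ a {\it virtual isomorphism} if $\theta^\gp$ is bijective. For $n\geq1$, we write $[n]$ for the endomorphism $(n,1)$.

If a log scheme has a chart, its reduced strata indexed by the faces of the chart are log points. Hence finitely many fs log structures on one scheme simultaneously become log points after passing to a cover and stratifying.
\end{none}

\begin{none}\label{kummer}
A Kummer model $Y$ over $T\times\pt_P$ is given by the group $G=Q^\gp\supset P^\gp$ and a homomorphism $r:G\rightarrow P^\gp\otimes\Q$ extending the inclusion of $P^\gp$. Here $Q$ consists of the $q$ such that $r(q)$ is nonnegative on $\sigma_P$. We have
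\[Q^*=\ker r,\qquad \ol Q^\gp=r(G),\qquad Y_\red\cong(T\times\A_{\ker r})_\red\times\pt_{\ol Q}.\]
If $nr(G)\subset P^\gp$, the pullback of $Y$ along $[n]$ is strict over $T\times\pt_P$.
\end{none}

\begin{none}\label{setup}
Consider morphisms of log points
\[X=T\times\pt_Q\xrightarrow{\ f=(\theta,u)\ }S=T\times\pt_P\xleftarrow{\ g=(\theta',u')\ }S'=T\times\pt_{P'}.\]
Let $\phi:N_Q\rightarrow N_P$ and $\phi':N_{P'}\rightarrow N_P$ be the dual maps. By duality of cones, the condition in (\ref{transverse}) says that $\phi(\sigma_Q)-\phi'(\sigma_{P'})=N_P$. A cone is the whole space if and only if it spans the space and has $0$ in its relative interior. Thus transversality is equivalent to the conjunction of
\[\phi(N_Q)+\phi'(N_{P'})=N_P\qquad\text{and}\qquad\phi(\sigma_Q^\circ)\cap\phi'(\sigma_{P'}^\circ)\neq\emptyset.\]
It holds if $\phi(\sigma_Q)=\sigma_P$ or $\phi'(\sigma_{P'})=\sigma_P$, that is, if $f$ or $g$ is exact.

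Put $H=Q^\gp\oplus P'^\gp$, and define $\delta:P^\gp\rightarrow H$ by $\delta(m)=(\theta(m),-\theta'(m))$. Let $D$ be the saturation of $\delta(P^\gp)$ in $H$. Let $T^\delta$ be the finite $T$-scheme of characters $\chi$ of $D$ such that $\chi\delta=u'/u$.
\end{none}

\begin{lemma}\label{product}
In the situation of (\ref{setup}), put $X'=X\times_SS'$.
\begin{enumerate}[(1)]
\item If $D\cap(Q\oplus P')\neq0$, then $X'$ is empty.
\item Otherwise, the saturation $R$ of the image of $Q\oplus P'$ in $H/D$ is sharp, and $X'_\red\cong T^\delta_\red\times\pt_R$.
\end{enumerate}
A transverse pair falls under {\rm (2)}.
\end{lemma}
\begin{proof}
Let $Z$ be an fs log scheme over $T$. A $T$-morphism $Z\rightarrow X'$ is a homomorphism $\chi:H\rightarrow\Gamma(Z,\cM_Z^\gp)$ subject to three conditions: $\chi\delta=u'/u$; $\chi$ maps $Q\oplus P'$ into $\cM_Z$; and the nonzero elements of $Q\oplus P'$ have image $0$ in $\cO_Z$. Since $\cM_Z$ is saturated, the first condition gives $\chi(D)\subset\cO_Z^*$. This proves (1).

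In case (2), the monoid $R$ is sharp and $Q\oplus P'\rightarrow R$ is local. Choose a splitting $H\cong D\oplus H/D$. The first two conditions then define $T^\delta\times\A_R$. The third defines a strict closed subscheme by an ideal of $R$ whose radical is $R-\{0\}$. The last assertion is immediate from (\ref{transverse}).
\end{proof}

\section{Homotopy properties}

\subsection{Homotopy property 3}

\begin{thm}\label{htp3}
Let $\sT$ be an $eSm$-premotivic triangulated category satisfying {\rm (Htp--2)}. Let $Y=S\times_{\A_P}\A_Q$ be a model, with dual map $\phi:N_Q\rightarrow N_P$. If a face $\tau$ of $\sigma=\sigma_Q$ satisfies $\phi(\tau)=\phi(\sigma)$, then
\[\iota:M_S(Y_\tau)\rightarrow M_S(Y)\]
is an isomorphism. In particular, $\sT$ satisfies {\rm (Htp--3)}.
\end{thm}
\begin{proof}
By the projection formula for $f_\sharp$, the property (Htp--3) of \cite[\S 2.5]{Par17} is the first assertion for vertical models. To prove the first assertion, replace $P$ by a localization and $S$ by the corresponding open subscheme, so that $\phi(\sigma)=\sigma_P$. By (\ref{vertex}) applied to $Y_\tau$, it suffices to treat the case where $\tau\rightarrow\sigma_P$ is bijective. Let $s$ be its inverse.\\[4pt]
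(I) {\it A left inverse.} Put $\nu=\{v-s\phi(v):v\in\sigma\}\subset\ker\phi$. This cone is isomorphic to the image of $\sigma$ modulo the span of the face $\tau$, so it is strictly convex. The cone $\tau+\nu\cong\tau\times\nu$ contains $\sigma$ and defines a model with verticalization $Y_\tau$. By (Htp--2), $\iota$ has a left inverse.\\[4pt]
(II) {\it Two auxiliary models.} Choose an integral point $w\in\sigma^\circ$, and put
\[\sigma^+=\{(v,h)\in N_Q\times\R:\ h\geq0,\ \phi(v)\in\sigma_P,\ v+hw\in\sigma\}.\]
Let $Y^+$ be the log scheme over $S$ defined by this cone and the group $Q^\gp\oplus\Z$. Then $Y^+\rightarrow S\times\A_\N$ is the pullback of $\A_Q\rightarrow\A_P$ along the morphism given on cones by $(z,h)\mapsto z+h\phi(w)$. It is therefore exact log smooth. By exactness, no point lying over the origin of $\A_\N$ is vertical over $S$. The complement of these points is $Y\times\Gm$. Thus (Htp--2) gives
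\[M_S(Y\times\Gm)\cong M_S(Y^+).\]
Put $\rho=\{(v,h)\in\sigma^+:\phi(v)=0\}$. The cone $(\tau\times0)+\rho\cong\tau\times\rho$ lies in $\sigma^+$. It defines a model $Z$ with verticalization $Y_\tau\times\Gm$, together with a morphism $Z\rightarrow Y^+$. Hence $M_S(Z)\rightarrow M_S(Y^+)$ is isomorphic to $\iota\otimes M_S(S\times\Gm)$, which has $\iota$ as a direct summand.\\[4pt]
(III) {\it A right inverse.} The vector $(0,1)\in\rho$ defines an action of the monoid $\A_\N$ on $Y^+$ over $S$. An element $\ell\in P$ is an $S$-point of $\A_\N$. It acts by the endomorphism $\mu$ of $Y^+$ given on cones by $(v,h)\mapsto(v,h+\ell(\phi v))$.

By (Htp--2), the bialgebra $M_S(S\times\A_\N)$ is isomorphic to the Hopf algebra $M_S(S\times\Gm)$. The point $\ell$ is a group-like element, so it is invertible. Thus $M_S(\mu)$ is an isomorphism.

Take for $\ell$ a large multiple of an interior element. Since $w\in\sigma^\circ$, we then have $\ell(z)w-s(z)\in\sigma$ for all $z\in\sigma_P$. It follows that
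\[(v,h+\ell(\phi v))-(s\phi(v),0)\in\rho\qquad\text{for all }(v,h)\in\sigma^+.\]
So $\mu$ factors through $Z$, and $M_S(Z)\rightarrow M_S(Y^+)$ has a right inverse. By (II), so does $\iota$.
\end{proof}

\begin{rmk}
The last axiom of \cite[\S 2.10]{Par17}, the support property for $S\times\A_\N\rightarrow S\times\A^1$, cannot be omitted. Let $X^\circ\subset X$ be the locus of trivial log structure. The functor $X\mapsto X^\circ$ preserves fiber products. It takes log smooth morphisms to smooth morphisms and Kummer \'etale covers to \'etale covers. It inverts verticalizations and surjective proper log \'etale monomorphisms. Hence, for $X$ of finite type over a field, the categories of rational \'etale motives over $X^\circ$ satisfy the other axioms. The last one would say that $j_\sharp\cong j_*$ for $j:\Gm\rightarrow\A^1$, which is false.
\end{rmk}

\subsection{Motives over log points}

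\begin{none}
From now on, $\sT$ is admissible. For a morphism $q:Y\rightarrow T$ to a scheme and $N\in\sT(T)$, put $h(Y,N)=q_*q^*N$.
\end{none}

\begin{lemma}\label{cohomology}
For a sharp fs monoid $P$, the restrictions
\[h(T\times\A_{P^\gp},N)\longleftarrow h(T\times\A_P,N)\longrightarrow h(T\times\pt_P,N)\]
are isomorphisms. In particular, $\sT(T\times\pt_P)\neq0$ if $\sT(T)\neq0$.
\end{lemma}
\begin{proof}
The left arrow is invertible by (Htp--2). For the right arrow, we use the standard contraction argument. Let $q:V=T\times\ul{\A_P}\rightarrow T$ be the projection, let $i$ be the origin, and let $j$ be its complement. Put $F=\pi_*\pi^*q^*N$, where $\pi:T\times\A_P\rightarrow V$, and put $F'=j_\sharp j^*F$. By (BC--3), the right arrow is $q_*F\rightarrow i^*F$. So we must show that $q_*F'=0$.

An integral point of $\sigma_P^\circ$ defines an action $\alpha:\A^1\times V\rightarrow V$ mapping $0\times V$ to the origin. The action of $\Gm$ lifts to $T\times\A_P$, so $\alpha^*F'\cong pr^*F'$ over $\Gm\times V$ by (BC--3). Since $\alpha^*F'$ vanishes on $0\times V$, this isomorphism extends to a morphism $\alpha^*F'\rightarrow pr^*F'$. Consider the composite
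\[q_*F'\rightarrow q_*pr_*\alpha^*F'\rightarrow q_*pr_*pr^*F'.\]
Followed by restriction to $1\times V$, it is an automorphism of $q_*F'$. Followed by restriction to $0\times V$, it is zero. The two restrictions agree by (Htp--1), so $q_*F'=0$.

The last assertion holds because the torus $T\times\A_{P^\gp}$ has a section over $T$.
\end{proof}

\begin{prop}\label{generation}
Let $S=T\times\pt_P$ and $K\in\sT(S)$. For $Y\rightarrow S$, put $\Phi_Y(K)=\pi_*(K|_Y)\in\sT(\ul Y)$. If $\Phi_Y(K)=0$ for all Kummer models $Y$, then $K=0$. Consequently, the objects $M_S(Y')\{i\}$ with $Y'$ strict smooth over a Kummer model generate $\sT(S)$.
\end{prop}
\begin{proof}
By (BC--3), the formation of $\Phi_Y=\Phi_Y(K)$ commutes with strict pullback.\\[4pt]
(I) {\it Models.} We show that $\Phi_Y=0$ for every model $Y=S\times_{\A_P}\A_Q$, by induction on $\dim\sigma_Q$. We may assume that $\sigma_Q\rightarrow\sigma_P$ is surjective, since otherwise $Y$ is empty. By induction, $\Phi_Y$ vanishes outside the closed subscheme $Z=T\times\A_{Q^*}$ of $\ul Y$ defined by $Q-Q^*$.

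Let $P'$ consist of the elements of $Q$ having a positive multiple in $\theta(P)+Q^*$. Then $S'=S\times_{\A_P}\A_{P'}$ is a Kummer model over $S$. The group $Q^\gp/P'^\gp$ is torsion free and $\sigma_{P'}\cong\sigma_P$, so $r:Y\rightarrow S'$ is a model. Since $P'^*=Q^*$, the morphism $Z\rightarrow\ul{S'}$ is a closed immersion. Hence it suffices to show that
\[\ul r_*\Phi_Y=\pi_*r_*r^*(K|_{S'})\]
vanishes. Choose a Kummer $Y_\tau$ by (\ref{vertex}). By (\ref{htp3}) over $S'$, the displayed object is the direct image of $\Phi_{Y_\tau}=0$.\\[4pt]
(II) {\it The general case.} For every exact log smooth $X\rightarrow S$, we now get $\Phi_X=0$ from (\ref{chart}) and (Sep). Thus
\[\Hom(M_S(X)\{i\}[n],K)=\Hom(1\{i\}[n],\Phi_X)=0,\]
and $K=0$ by (Gen). The last assertion follows because, by (Gen) and (Htp--2), twisted motives of smooth $\ul Y$-schemes generate $\sT(\ul Y)$.
\end{proof}

\begin{prop}\label{virtual}
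If $v:S_1\rightarrow S$ is a virtual isomorphism of log points, then $v^*$ is an equivalence.
\end{prop}
\begin{proof}
We may assume that $v$ is induced by an inclusion of monoids with the same group. By (\ref{kummer}), the Kummer models over $S_1$ are the pullbacks $Y_1$ of the Kummer models $Y$ over $S$, and $Y_{1,\red}\rightarrow Y_\red$ is a virtual isomorphism of log points. Under the resulting identification $\sT(\ul{Y_1})\simeq\sT(\ul Y)$, we have $\Phi_Y(v_*K)\cong\Phi_{Y_1}(K)$. So $v_*$ is conservative by (\ref{generation}).

Moreover, $\Phi_Y(1)\rightarrow\Phi_{Y_1}(1)$ is invertible by (\ref{cohomology}). Thus $1\cong v_*1$, and $\id\cong v_*v^*$ by (PF). A fully faithful functor with a conservative right adjoint is an equivalence.
\end{proof}

\section{Base change for transverse morphisms}

\subsection{The obstruction}

\begin{lemma}\label{locallyexact}
If $g$ is locally exact, then $(\BC_{f,g})$ holds.
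\end{lemma}
\begin{proof}
By (\ref{pasting}) and (Sep), the question is local on $S'$. By (\ref{chart}), the morphism $g$ is locally a composite of strict and exact log smooth morphisms. Apply (\ref{pasting}) again.
\end{proof}

\begin{none}\label{obstruction}
Given the square (\ref{square}), put $V=S\times_{\ul S}S'$ and $W=X\times_{\ul S}S'$, with projections $q_1,q_2$ and $p_1,p_2$ respectively. Factoring $g$ through its graph $\gamma$, we get Cartesian squares
\[\begin{tikzcd}
X'\arrow[r,"\gamma'"]\arrow[d,"f'"']&W\arrow[r,"p_1"]\arrow[d,"F"]&X\arrow[d,"f"]\\
S'\arrow[r,"\gamma"]&V\arrow[r,"q_1"]&S.
\end{tikzcd}\]
We have $\ul V=\ul{S'}$ and $\ul W=\ul X\times_{\ul S}\ul{S'}$. In particular, $\gamma$ and $\gamma'$ are proper. Let
\[\epsilon:F^*\gamma_*1\rightarrow\gamma'_*1\]
be the exchange morphism, and let $\cE\in\sT(W)$ be its cone. For a morphism of schemes $T\rightarrow\ul W$, (BC--3) identifies the pullback $\cE_T\in\sT(W_T)$ with the object $\cE$ attached to $X_T\rightarrow S_T\leftarrow S'_T$.
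\end{none}

\begin{prop}\label{kernel}
For $K\in\sT(X)$, the morphism $Ex$ at $K$ is isomorphic to $p_{2!}(\epsilon\otimes p_1^*K)$. Hence there is a distinguished triangle
\[g^*f_!K\stackrel{Ex}\longrightarrow f'_!g'^*K\longrightarrow p_{2!}(\cE\otimes p_1^*K)\longrightarrow g^*f_!K[1].\]
\end{prop}
\begin{proof}
(I) {\it The proper case.} On characteristic monoids, $q_1$ is the inclusion of a direct summand, so it is locally exact. By (\ref{locallyexact}), the morphism in question is $Ex:\gamma^*F_*L\rightarrow f'_*\gamma'^*L$ with $L=p_1^*K$. Consider the diagram
\[\begin{tikzcd}[column sep=large]
\gamma_*1\otimes F_*L\arrow[r,"\sim"]\arrow[d,"\sim"']&\gamma_*\gamma^*F_*L\arrow[r,"\gamma_*Ex"]&\gamma_*f'_*\gamma'^*L\arrow[d,equal]\\
F_*(F^*\gamma_*1\otimes L)\arrow[r,"F_*(\epsilon\otimes L)"]&F_*(\gamma'_*1\otimes L)\arrow[r,"\sim"]&F_*\gamma'_*\gamma'^*L,
\end{tikzcd}\]
in which the marked arrows are invertible by (PF). It commutes, since both composites are adjoint to the morphism $f'^*\gamma^*\gamma_*1\otimes\gamma'^*F^*F_*L\rightarrow\gamma'^*L$ given by the two counits. Now apply $q_{2*}$, and use $q_2\gamma=\id$ and $q_2F=p_2$.\\[4pt]
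(II) {\it The general case.} If $f$ is strict and proper, then $\epsilon$ is invertible by (BC--3), so $(\BC_{f,g})$ holds by (I). By compactification, it holds for every strict $f$ that is separated and of finite type.

Factor an arbitrary $f$ as $X\rightarrow S_{\ul X}\rightarrow S$. The first arrow is proper and the second is strict. Thus $Ex$ is obtained from the exchange morphism of $X\rightarrow S_{\ul X}\leftarrow S'_{\ul W}$ by applying the exceptional direct image along $S'_{\ul W}\rightarrow S'$. That pair has the same $W$ and, by (BC--3), the same $\epsilon$. So (I) applies.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{lemma}\label{injective}
In the situation of (\ref{setup}), assume that $f$ and $g$ are transverse and that $\theta'^\gp$ is injective. Then $(\BC_{f,g})$ holds.
\end{lemma}
\begin{proof}
If $P=0$, then $g$ is locally exact. So assume $P\neq0$. Choose rational points $v\in\sigma_Q^\circ$ and $v'\in\sigma_{P'}^\circ$ with a common image $w\in\sigma_P^\circ$, and a rational linear form $\ell$ on $N_P$ with $\ell(w)=1$. The map $\phi'$ restricts to a surjection of affine spaces
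\[\{\ell\phi'=1\}\rightarrow\{\ell=1\}.\]
Choose rational affine coordinates centered at $v'$ and $w$ in which it is a coordinate projection. Let $\sigma_1'$ and $\sigma_1$ be the cones over the coordinate cubes of the same small rational radius about $v'$ and $w$. These are subcones of full dimension in $\sigma_{P'}$ and $\sigma_P$, and $\phi'$ maps each face of $\sigma'_1$ onto a face of $\sigma_1$. The cone $\sigma_Q\cap\phi^{-1}(\sigma_1)$ is a neighborhood of $v$ in $N_Q$.

These three cones, with the original groups and units, define morphisms of log points
\[X_1\stackrel{f_1}\longrightarrow S_1\stackrel{g_1}\longleftarrow S_1'.\]
This pair is transverse by (\ref{setup}), and it maps to the original pair by virtual isomorphisms. In (\ref{product}), the scheme $T^\delta$ and the group $H/D$ depend only on the groups and the units. So the induced morphism $(X_1\times_{S_1}S_1')_\red\rightarrow X'_\red$ is also a virtual isomorphism.

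By (\ref{virtual}), the two squares of pullback functors are equivalent. Since $Ex$ is obtained from such a square by adjunction, $(\BC_{f,g})$ is equivalent to $(\BC_{f_1,g_1})$. The latter holds by (\ref{locallyexact}).
\end{proof}

\begin{lemma}\label{surjective}
In the situation of (\ref{setup}), assume that $f$ and $g$ are transverse and that $\theta$ is surjective. Then $g^*f_*1\rightarrow f'_*1$ is an isomorphism.
\end{lemma}
\begin{proof}
We may assume $P\neq0$. Put $A=\ker\theta^\gp$, and choose an interior element $p\in P$. Let $A^+$ be the saturation of $A+\Z p$ in $P^\gp$. Since $\theta(p)\neq0$, the group $\theta(A^+)$ is infinite cyclic and has a generator in $Q$. Put
\[P_0=P\cap A^+,\qquad Q_0=Q\cap\theta(A^+)\cong\N.\]
Since $p$ is interior, $P_0^\gp=A^+$. The inclusions and the restriction of $(\theta,u)$ give a square
\[\begin{tikzcd}
X\arrow[r]\arrow[d,"f"']&T\times\pt_{Q_0}\arrow[d,"f_0"]\\
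S\arrow[r,"\rho"]&T\times\pt_{P_0}.
\end{tikzcd}\]
It is Cartesian. Indeed, $f$ and $f_0$ are monomorphisms. A morphism $Z\rightarrow S$, given by $\chi:P^\gp\rightarrow\cM_Z^\gp$, factors through $f$ exactly when $\chi|_A=u|_A$. This equality holds if the composite with $\rho$ factors through $f_0$.

If $m\in A^+$ and $\theta'(m)=0$, then one of $\pm\theta(m)$ lies in $Q$, so $m=0$ by transversality. Thus $\rho$ and $\rho g$ both induce injections on $P_0^\gp$. Points of $\sigma_Q^\circ$ and $\sigma_{P'}^\circ$ with a common image in $\sigma_P$ show, by (\ref{setup}), that $\rho$ and $\rho g$ are both transverse to $f_0$. So $(\BC_{f_0,\rho})$ and $(\BC_{f_0,\rho g})$ hold by (\ref{injective}). The assertion follows from (\ref{pasting}) applied to the object $1$.
\end{proof}

\begin{thm}\label{sufficient}
In the situation of (\ref{obstruction}), let $Z$ be a subscheme of $\ul W$ at all of whose geometric points $f$ and $g$ are transverse. Then $\cE_Z=0$. In particular, $(\BC_{f,g})$ holds if $f$ and $g$ are transverse.
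\end{thm}
\begin{proof}
By (\ref{obstruction}), (\ref{points}), (Sep), and (Loc), it suffices to show that $\epsilon$ is invertible for a transverse pair of morphisms of log points. Then $\gamma$ and $F$ are morphisms of log points, with homomorphisms
\[P'\xleftarrow{\ \theta'+\id\ }P\oplus P'\xrightarrow{\ \theta\oplus\id\ }Q\oplus P'.\]
The first one is surjective. Suppose that $(m,m')\in P^\gp\oplus P'^\gp$ satisfies
\[\theta(m)\in Q,\qquad m'\in P',\qquad-\theta'(m)-m'\in P'.\]
Then $-\theta'(m)\in P'$, so $m=0$, and then $m'=0$ since $P'$ is sharp. Hence $\gamma$ and $F$ are transverse, and (\ref{surjective}) shows that $\epsilon$ is invertible. The last assertion follows from (\ref{kernel}).
\end{proof}

\section{Nilpotence}

\subsection{Unipotent motives over a torus}

\begin{none}
In this section, $\sT$ is compactly generated and $T$ is a scheme. For $q:Y\rightarrow T$, an object of $\sT(Y)$ is {\it unipotent} if it lies in the triangulated subcategory generated by the objects $q^*M$ with $M$ compact. Unipotent objects are compact, and they are closed under tensor products.

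We write $e$ for the unit section of a torus and $[n]$ for its $n$-th power map. Let $p:T\times\Gm\rightarrow T$ be the projection. The section $e$ gives $M_T(T\times\Gm)=1\oplus L$, where $L=1(1)[1]$ is invertible. The map $[n]$ acts on $L$ by a scalar $d_n\in{\rm End}(1_T)$, and $d_{mn}=d_md_n$. For $N\in\sT(T)$, we get
\[p_*p^*N=N\oplus(N\otimes L^{-1}).\]
The first summand is the image of the unit, the second is the kernel of restriction along $e$, and $[n]^*$ acts as $\id\oplus d_n$.

The next lemma is a form of Morel's relations \cite[Ch.~3]{Mor12}.
\end{none}

\begin{lemma}\label{scalars}
We have $d_{2n}=nd_2$.
\end{lemma}
\begin{proof}
Let $a$ be a unit on a $T$-scheme. Let $(a):1\rightarrow L$ be the difference of the sections $a$ and $e$, and let $\langle a\rangle$ be the automorphism of $L$ induced by translation by $a$. Then $(ab)=(a)+\langle a\rangle(b)$.

By (Loc), $L[1]$ is the reduced motive of $\mathbb{P}^1$, compatibly with the action of $a$. The unit $a^2$ acts on $\mathbb{P}^1$ through ${\rm diag}(a,a^{-1})$, which is a product of elementary matrices. So $\langle a^2\rangle=\id$ by (Htp--1), and $(a^{2n})=n(a^2)$. Now take for $a$ the coordinate of $T\times\Gm$. By adjunction, $(a^n)$ corresponds to $d_n$ times the projection $1\oplus L\rightarrow L$.
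\end{proof}

\begin{prop}\label{rankone}
Let $C\in\sT(T\times\Gm)$ be unipotent, and let $c:C\rightarrow1$ satisfy $e^*c=0$. Then $[n]^*c^{\otimes3}=0$ for some $n\geq1$.
\end{prop}
\begin{proof}
(I) {\it Divisibility.} We claim that for every $m$ there is an $n$ such that $[n]^*c$ is divisible by $d_m$. Let $N$ be the cone of $d_m:1_T\rightarrow1_T$. It is killed by $d_m^2=d_{m^2}$. Consider the map
\[e^*:\varinjlim_n\Hom([n]^*D,p^*N)\rightarrow\Hom(e^*D,N),\]
where the integers are ordered by divisibility. Both sides are cohomological in $D$, and the map is bijective for $D=p^*M$ by the formula for $p_*p^*N$. So it is bijective for $D=C$. Thus $[n]^*C\rightarrow1\rightarrow p^*N$ vanishes for some $n$, which proves the claim.\\[4pt]
(II) {\it The logarithm.} Let $\cU\subset\sT(T\times\Gm)$ be the localizing subcategory generated by $p^*\sT(T)$. On $\cU$, the functor $p_*$ is conservative and preserves sums. By (\ref{compact})(b), the functor $e^*:\cU\rightarrow\sT(T)$ has a right adjoint $R$. Since $e^*p^*=\id$, the composite $p_*RN\rightarrow e^*RN\rightarrow N$ is invertible.

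Let $\Lambda$ be the homotopy colimit of $1_T\xrightarrow{d_2}1_T\xrightarrow{d_3}\cdots$, and let $K_1$ be the cone of the unit $p^*\Lambda\rightarrow R\Lambda$. Define $M_a=p_*K_a$ and $K_{a+1}$ inductively by distinguished triangles
\[p^*M_a\longrightarrow K_a\longrightarrow K_{a+1}\longrightarrow p^*M_a[1]\]
whose first arrows are the counits. All the $d_n$ act invertibly on these objects. By (\ref{scalars}), so do all positive integers, and $d_2$ acts as $2$.

The morphism $M_1\rightarrow p_*p^*\Lambda[1]$ identifies $M_1$ with the summand $\Lambda\otimes L^{-1}[1]$. Since $p_*p^*M_a\rightarrow M_a$ is split by the unit, the morphism $M_a\rightarrow M_{a+1}$ is zero, and
\[M_{a+1}\rightarrow p_*p^*M_a[1]\rightarrow M_a\otimes L^{-1}[1]\]
is invertible. In particular, the homotopy colimit of the $K_a$ is killed by $p_*$, so it is zero.\\[4pt]
(III) {\it Weights.} A morphism $\alpha:[2]^*K\rightarrow K$ induces endomorphisms $\alpha_p$ of $p_*K$ and $\alpha_e$ of $e^*K$. Give $p^*\Lambda$ the canonical such morphism, and give $R\Lambda$ the one adjoint to the counit $e^*[2]^*R\Lambda=e^*R\Lambda\rightarrow\Lambda$. They are compatible, so they extend to a morphism of distinguished triangles. This gives $\alpha$ on $K_1$, and $\alpha_p=2$ by (II).

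Suppose that $\alpha_p=2^a$ on $M_a$. Give $p^*M_a$ the canonical morphism multiplied by $2^a$. By adjunction, $p^*M_a\rightarrow K_a$ is compatible with these choices. We again extend to a morphism of triangles. This gives $\alpha$ on $K_{a+1}$, and $\alpha_p=2^{a+1}$ by (II).

Let $D\in\sT(T)$ be compact. Each element of the $\Q$-vector space $\Hom(D,e^*K_2)$ vanishes in $\Hom(D,e^*K_a)$ for some $a$. By the triangles, it is therefore killed by $\prod_{2\leq b<a}(\alpha_e-2^b)$. It follows that $\alpha_e-2$ is an automorphism of $e^*K_2$. The boundary morphism $\partial:e^*K_2\rightarrow M_1[1]$ satisfies $\partial\alpha_e=2\partial$. Hence $\partial=0$.\\[4pt]
(IV) {\it Torsion.} By (III), the morphism $M_1\rightarrow e^*K_1$ has a retraction. Its adjoint $K_1\rightarrow RM_1$ becomes invertible under $p_*$, so it is invertible. Thus $p^*\Lambda$ is an extension of two objects of the form $RN$.

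For any $N$, the morphism $c\otimes RN:C\otimes RN\rightarrow RN$ is zero by adjunction, since $e^*c=0$. If $c\otimes A=0$ and $c\otimes A''=0$ in a distinguished triangle $A\rightarrow A'\rightarrow A''$, then $c\otimes A'$ factors through $A$, and so $c^{\otimes2}\otimes A'=0$. Hence $c^{\otimes2}\otimes p^*\Lambda=0$. Since $C^{\otimes2}$ is compact, $d_mc^{\otimes2}=0$ for some $m$.

By (I), we can write $[n]^*c=d_mc'$. Then $[n]^*c^{\otimes3}=c'\otimes[n]^*(d_mc^{\otimes2})=0$.
\end{proof}

\subsection{Nilpotence over log points}

\begin{thm}\label{nilpotence}
Let $f=(\theta,1):T\times\pt_Q\rightarrow S=T\times\pt_P$ be a morphism of log points. Let $C\in\sT(S)$ be compact, and let $c:C\rightarrow1$ satisfy $f^*c=0$. Then $[n]^*c^{\otimes k}=0$ for some $n,k\geq1$.
\end{thm}
\begin{proof}
(I) {\it Reduction to unipotent motives.} By (\ref{compact})(a), we may assume that $C$ lies in the triangulated subcategory generated by the objects in (\ref{generation}). By (\ref{kummer}), the finitely many $Y'$ involved become strict smooth over $S$ after pullback along a suitable $[n]$. A strict smooth $S$-scheme is the pullback of a smooth $T$-scheme, so $[n]^*C$ is unipotent. Since $f$ commutes with $[n]$, we may assume that $C$ itself is unipotent.\\[4pt]
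(II) {\it Reduction to a torus.} By (\ref{cohomology}), restriction identifies the unipotent objects over $T\times\A_P$ with those over $T\times\pt_P$, and with those over $T\times\A_{P^\gp}$. These equivalences are monoidal, and they commute with the pullbacks induced by $\theta$ and $[n]$. So we may regard $c$ as a morphism over $T\times\A_{P^\gp}\cong T\times\Gm^r$. Its pullback to $T\times\A_{Q^\gp}$ vanishes, and hence $e^*c=0$.\\[4pt]
(III) {\it Induction on $r$.} We show that $e^*c=0$ implies the assertion. This is trivial for $r=0$. By induction, some $[n]^*c^{\otimes k}$ vanishes on $T\times\Gm^{r-1}\times\{1\}$. Apply (\ref{rankone}) to this morphism over the base $T\times\Gm^{r-1}$. Its third tensor power is killed by a power map $[n']$ in the last coordinate, and therefore by $[n']$ on $\Gm^r$.
\end{proof}

\begin{prop}\label{nonvanishing}
Assume that $\sT$ is nondegenerate. In the situation of (\ref{setup}), if $T$ is nonempty, then $g^*f_*1\neq0$.
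\end{prop}
\begin{proof}
We may assume $u=1$. Choose a distinguished triangle $J\rightarrow1\rightarrow f_*1$. Since $f^*1\rightarrow f^*f_*1$ is split, $f^*$ kills $J\rightarrow1$.

Suppose that $g^*f_*1=0$, so that $g^*J\cong1$. Apply (\ref{compact})(c) to the functor $\Hom(1,g^*(-))$. We obtain a morphism $c:C\rightarrow J\rightarrow1$ with $C$ compact such that $g^*c$ is a split epimorphism. Since $f^*c=0$, we have $[n]^*c^{\otimes k}=0$ for some $n$ and $k$ by (\ref{nilpotence}).

Pull everything back to a finite flat surjective $T$-scheme on which $u'=v^n$. There we have $g\circ[n]=[n]\circ(\theta',v)$. Thus $[n]^*g^*c^{\otimes k}$ is both zero and a split epimorphism onto $1$. So $\sT$ vanishes on a nonempty log point, contradicting (\ref{cohomology}).
\end{proof}

\section{Necessity of transversality}

\subsection{The converse theorems}

\begin{lemma}\label{restriction}
Assume $(\BC_{f,g})$, and let $(x,s')$ be a geometric point of $\ul X\times_{\ul S}\ul{S'}$. Then there are morphisms $f_1,g_1$ of log points over a nonempty scheme, with the same homomorphisms of monoids as $f,g$ at $(x,s')$, such that $g_1^*f_{1*}1\rightarrow f'_{1*}1$ is an isomorphism.
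\end{lemma}
\begin{proof}
Let $s$ be the image of $x$. Choose an affine neighborhood of $s$ with a neat chart, and let $S_0$ be the connected component of its closed stratum that contains $s$. It is a log point. Choose $X_0\rightarrow X\times_SS_0$ at $x$ and $S_0'\rightarrow S'\times_SS_0$ at $s'$ in the same way.

Take a closed point of the fiber of $\ul{X_0}\rightarrow\ul{S_0}$ over the image of $s$. Replace $X_0$ by an open neighborhood of that point in its closure that is quasi-finite over $\ul{S_0}$. The scheme $T=\ul{X_0}\times_{\ul{S_0}}\ul{S_0'}$ is still nonempty, and $X_T\rightarrow S_T\leftarrow S'_T$ are morphisms of log points with the required homomorphisms.

Put $T_0=\ul{X_0}\times_{\ul S}\ul{S'}$, and let $E$ be the direct image of $\cE_{T_0}$ along $W_{T_0}\rightarrow S'_{T_0}$. Apply (\ref{kernel}) to $K=k_!1$, where $k:X_0\rightarrow X$. It gives $h_!E=0$ for the strict, separated, quasi-finite morphism $h:S'_{T_0}\rightarrow S'$. So $E=0$ by (\ref{quasifinite}). By (BC--3) and (\ref{kernel}), the pullback of $E$ along $T\rightarrow T_0$ is the cone of the exchange morphism of $X_T\rightarrow S_T\leftarrow S'_T$ at $1$.
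\end{proof}

\begin{thm}\label{necessary}
Assume that $\sT$ is compactly generated and nondegenerate. If $(\BC_{f,g})$ holds, then $f$ and $g$ are transverse. If $\cE_Z=0$ for a subscheme $Z$ of $\ul W$, then they are transverse at every geometric point of $Z$.
\end{thm}
\begin{proof}
Using (\ref{restriction}) for the first assertion, and (\ref{points}) and (\ref{kernel}) for the second, we reduce to the following statement. In the situation of (\ref{setup}), if $T$ is nonempty and $g^*f_*1\rightarrow f'_*1$ is invertible, then $f$ and $g$ are transverse. We may assume $u=1$. Suppose that they are not transverse.\\[4pt]
(I) {\it A common relation.} By (\ref{nonvanishing}), $X'$ is nonempty. By (\ref{product}), it follows that $D\cap(Q\oplus P')=0$ and that $T^\delta$ is nonempty. Since transversality fails, $\delta$ is not injective. Choose a primitive element $m\in\ker\delta$. Then $\theta(m)=0$ and $\theta'(m)=0$, and $u'(m)=1$ on $T^\delta$.

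By (BC--3), we may replace $T$ by any nonempty $T$-scheme of finite type. So we may assume that $u'(m)=1$, that some prime $\ell$ is invertible on $T$, and that $\mu_\ell$ is constant over $T$.\\[4pt]
(II) {\it A Kummer cover.} Let $\tilde P$ be the saturation of $P$ in $P^\gp+\Z\frac m\ell$, and let $\kappa:\tilde S=T\times\pt_{\tilde P}\rightarrow S$ be the induced morphism. For $\zeta\in\mu_\ell$, let $f_\zeta:X\rightarrow\tilde S$ be the lift of $f$ that pulls $m/\ell$ back to $\zeta$. Let $\tilde g:S'\rightarrow\tilde S$ be the lift of $g$ that pulls $m/\ell$ back to $1$. By (\ref{product}), the $f_\zeta$ identify $\coprod_\zeta X$ with $X\times_S\tilde S$ up to nilpotents.

The morphism $\kappa$ is locally exact, so $(\BC_{f,\kappa})$ holds. Hence $g^*f_*1\rightarrow f'_*1$ is the direct sum of the exchange morphisms of the pairs $(f_\zeta,\tilde g)$ at $1$. For $\zeta\neq1$, the fiber product of $f_\zeta$ and $\tilde g$ is empty. Thus $\tilde g^*f_{\zeta*}1=0$, contradicting (\ref{nonvanishing}).
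\end{proof}

\begin{thm}\label{universal}
Assume that $\sT$ is nondegenerate.
\begin{enumerate}[(1)]
\item A morphism $g$ satisfies $(\BC_{f,g})$ for all separated $f$ of finite type if and only if $g$ is exact.
\item A separated morphism $f$ of finite type satisfies $(\BC_{f,g})$ for all $g$ if and only if $f$ is exact.
\end{enumerate}
\end{thm}
\begin{proof}
Exactness is sufficient by (\ref{setup}) and (\ref{sufficient}). Conversely, suppose that $h:Y\rightarrow S$ is not exact at a geometric point $y$, where it induces $\theta:P\rightarrow Q$. Choose $m\in P^\gp$ with $m\notin P$ and $\theta(m)\in Q$. The saturation $P_1$ of $P+\N(-m)$ is sharp, since $\sigma_P\cap\{m\leq0\}$ has full dimension.

Let $S_0\rightarrow S$ be a log point through $h(y)$ as in the proof of (\ref{restriction}), and let $v$ be the composite $\ul{S_0}\times\pt_{P_1}\rightarrow S_0\rightarrow S$. By (\ref{product})(1), any two morphisms of log points with homomorphisms $\theta$ and $P\subset P_1$ have empty fiber product.

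If $(\BC_{v,h})$ or $(\BC_{h,v})$ holds, then (\ref{restriction}) gives morphisms of nonempty log points with $g_1^*f_{1*}1=0$, one of which is a virtual isomorphism. If it is $f_1$, then $g_1^*1=0$ by (\ref{virtual}). If it is $g_1$, then $f_{1*}1=0$, so ${\rm End}(1)=0$ on the source of $f_1$. Both contradict (\ref{cohomology}).
\end{proof}

\subsection{The role of compactness}

\begin{exm}\label{example}
We construct a nondegenerate admissible category in which base change holds for a pair that is not transverse. Let $B={\rm Spec}\,\Q$, and work in the setting of \cite{Par24b}. Consider
\[f=(\theta,1),\quad g=(\theta,u'):\ B\times\pt_\N\rightarrow B\times\pt_{\N^2},\qquad\theta(a,b)=a+b,\quad u'(a,b)=2^b.\]
The element $m=(-1,1)$ shows that $f$ and $g$ are not transverse. Since $u'(m)=2$, their fiber product is empty.

Put $A=\pi_*g^*f_*1\in\SH(\Q)$. Let $\sT(Y)$ be the quotient of $\SH^{\ex}(Y)$ by the localizing tensor ideal generated by the pullback of $A$. Pullbacks, the functors $h_\sharp$, and proper direct images commute with sums and with tensoring by $A$. So they descend to the quotients, together with their adjunctions, the localization triangles, and the isomorphisms in (\ref{admissible}). The remaining right adjoints exist because the quotients are presentable. Thus $\sT$ is admissible.

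In $\sT$ we have $\Hom(1,g^*f_*1)=0$, so the algebra $g^*f_*1$ vanishes. Each $g^*f_*K$ is a module over it and vanishes too. Hence $(\BC_{f,g})$ holds.

It remains to show that $\sT({\rm Spec}\,F)\neq0$ for every number field $F$. Choose a prime $\ell$ such that $2$ is not an $\ell$-th power in $F$, and put $U={\rm Spec}\,F(2^{1/\ell})$. Let $E\in\SH(F)$ be the cone of the morphism from the motive of the \v{C}ech nerve $\check C(U)$ to $1$. It vanishes over $U$. It is nonzero because, in Voevodsky's category of motives, the image of $\Hom(\Z,M(\check C(U)))$ in $\Hom(\Z,\Z)$ is the group $\ell\Z$ of degrees of zero-cycles on $U$.

The morphism $f$ lifts to the cover $\kappa$ obtained by adjoining $m/\ell$, as in the proof of (\ref{necessary}). The pullback of $\kappa$ along $g$ has reduced underlying scheme ${\rm Spec}\,\Q(2^{1/\ell})$. Since $\kappa$ is exact, (\ref{sufficient}) shows that $A$ is a direct image from that scheme. So $A_F\otimes E=0$ by (BC--3) and (PF). The ideal generated by $A_F$ therefore annihilates $E$, and it does not contain $1$.
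\end{exm}

\end{document}
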